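# Pattern-avoiding and presorted input in pairing heaps

Claude

*Autonomous unpublished manuscript*

## Abstract

The *pairing heap* [Fredman, Sedgewick, Sleator and Tarjan, 1986] is the priority-queue relative of the splay tree. It sorts $n$ keys with $O(n\log n)$ comparisons, but little is known about the inputs on which it does better. A natural candidate is the class of permutations that *avoid a fixed pattern*. These can be sorted in linear time, and the smooth heap sorts them in almost linear time. Chalermsook, Pettie and Yingchareonthawornchai [2024] asked for a nontrivial upper bound for the pairing heap on this class.

We show that, for almost all patterns, no such bound exists. We construct permutations on which the pairing heap makes $\Omega(n\log n)$ comparisons, and which avoid all but $338^k$ of the $k!$ patterns of length $k$. The proof makes the heap simulate a small stack machine. The machine builds a tree in which one random permutation has to be sorted many times over.

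We also show that the pairing heap adapts optimally to classical measures of presortedness. For every fixed $\varepsilon>0$, it sorts a permutation $(x_1,\dots,x_n)$ with $O\big(n\log(2+\frac1n\sum_i|x_{i+1}-x_i|^\varepsilon)\big)$ comparisons. In particular, it is optimal with respect to inversions, runs and oscillation. The previous bound of this kind [Elmasry, 2001] required the input to be sorted.

## 1 Introduction

Any priority queue gives a sorting algorithm: insert the keys of a sequence $X$, then delete the minimum until the queue is empty. We study this algorithm for the standard two-pass pairing heap [9], and write $\mathrm{cost}(X)$ for the number of comparisons it makes. Fredman, Sedgewick, Sleator and Tarjan [9] proved that $\mathrm{cost}(X)=O(n\log n)$ for every $X$ of length $n$.

A self-adjusting structure is expected to beat its worst-case bound on structured input. Splay trees do so in many ways, for example through the dynamic finger theorem [3, 4]. For sorting with pairing heaps the evidence is mostly experimental [6, 10]. Elmasry [6] proved a linear bound for input that is already sorted, and reported experiments that indicate a broader adaptivity.

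Pattern avoidance is a broad notion of structure. Opler [15] showed that permutations avoiding a fixed pattern can be sorted in linear time. Kozma and Saranurak [12] introduced the *smooth heap*, a close relative of the pairing heap, and showed that it sorts them in almost linear time. Chalermsook, Pettie and Yingchareonthawornchai [2] sharpened the bound to $n2^{(1+o(1))\alpha(n)}$, where $\alpha$ is the inverse Ackermann function. They asked whether any nontrivial upper bound holds for the pairing heap [2, §1].

We make two contributions, summarized in Table 1.

1. We answer this question negatively. For almost every pattern, the worst case of the pairing heap on permutations avoiding it is $\Theta(n\log n)$.
2. We prove a finger theorem for the pairing heap. It implies optimal bounds for three standard measures of presortedness.

| Input | Previous bound | New bound |
|---|---|---|
| sorted | $O(n)$ [6] | |
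| $I$ inversions | ? | $O(n\log(2+I/n))$, Cor. 1.4 |
| $R$ increasing runs | ? | $O(n\log(1+R))$, Cor. 1.4 |
| oscillation $S$ | ? | $O(n\log(2+S/n))$, Cor. 1.4 |
| avoids a fixed $\pi$ | ? | $\Theta(n\log n)$ for almost all $\pi$, Cor. 1.2 |

*Table 1. Sorting with the pairing heap. A question mark means that we know of no earlier bound other than the general $O(n\log n)$.*

### 1.1 Our results

Logarithms are binary, and $[n]=\{1,\dots,n\}$. A sequence *contains* a permutation $\pi$ if one of its subsequences has the same relative order as $\pi$. Otherwise it *avoids* $\pi$. A sequence is *layered* if it is a concatenation of decreasing sequences, each having larger keys than all the preceding ones. Increasing and decreasing sequences are layered.

**A lower bound for pattern-avoiding input.** Our hard inputs are shuffles of a few simple sequences.

**Theorem 1.1.** *For every sufficiently large $n$ there is a permutation $X_n$ of $[n]$ with $\mathrm{cost}(X_n)=\Omega(n\log n)$, whose reverse can be partitioned into 13 layered subsequences.*

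**Corollary 1.2.** *For all but at most $338^k$ permutations $\pi$ of length $k$, the maximum of $\mathrm{cost}(X)$ over $\pi$-avoiding permutations of length $n$ is $\Theta(n\log n)$. In particular, this holds for some pattern of length $1000$.*

By [2], the pairing heap is therefore slower than the smooth heap on $X_n$ by a factor of $(\log n)^{1-o(1)}$. The $O(n\log n)$ upper bound shows that no family of inputs gives a factor larger than $O(\log n)$.

**An upper bound for presorted input.** For a permutation $X=(x_1,\dots,x_n)$ of $[n]$ and $0<\varepsilon\le1$, let
$$D_\varepsilon(X)=\sum_{i=1}^{n-1}|x_{i+1}-x_i|^\varepsilon .$$

**Theorem 1.3 (Finger theorem).** *For every $0<\varepsilon\le 1$ there is a constant $C_\varepsilon$ such that every permutation $X$ of $[n]$ satisfies*
$$\mathrm{cost}(X)\le C_\varepsilon\, n\log\big(2+D_\varepsilon(X)/n\big).$$

The dynamic finger bound for splay trees is $n$ times the logarithm of the geometric mean of the distances $|x_{i+1}-x_i|$, plus $O(n)$. Theorem 1.3 is the same bound with a power mean of arbitrarily small positive exponent.

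An *inversion* is a pair $i<j$ with $x_i>x_j$. A *run* is a maximal increasing contiguous subsequence. The *oscillation* [13] counts the pairs $(i,j)$ for which $x_j$ lies strictly between $x_i$ and $x_{i+1}$.

**Corollary 1.4.** *Let $X$ have $I$ inversions, $R$ runs and oscillation $S$. Then $\mathrm{cost}(X)$ is $O(n\log(2+I/n))$, $O(n\log(1+R))$ and $O(n\log(2+S/n))$.*

These bounds match the comparison lower bounds for the three measures [13, 14].

### 1.2 Overview of techniques

The inputs of Theorem 1.1 are described by $O(n)$ bits, so counting inputs cannot prove the lower bound directly. Instead we charge the heap many times for the same few bits.

We first use auxiliary keys to turn the heap into a machine with two stacks. In $O(N^2)$ steps the machine builds $2N$ paths of $N$ keys each, and links them in pairs according to an arbitrary permutation $\rho$ of $[N]$. Moving a whole path costs $O(1)$ steps. The auxiliary keys form a constant number of layered sequences, whatever $\rho$ is.

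We then empty the heap. The keys of the paths are deleted in $2N$ levels, and each pair of paths stays together throughout. We show that the record of the comparisons made in two consecutive levels determines $\rho$. For a typical $\rho$, the heap thus pays $\Omega(N\log N)$ about $N$ times.

For Theorem 1.3 we cut the key range into blocks, and count the comparisons between keys whose blocks have not yet been reached. If the blocks are made $r$ times smaller, this count grows by a factor of at most $3$, plus a term that depends on the input. The factor does not depend on $r$, so the recurrence converges when $r$ is large enough. A potential argument handles the work inside the smallest blocks.

**Related work.** Research on pairing heaps has concentrated on amortized bounds, especially for decrease-key [8, 11, 16, 18, 19]. Iacono [11] proved a working-set bound, which gives only $O(n\log n)$ when all insertions precede all deletions. Elmasry [7] obtained a sorting algorithm that is optimal for inversions by using binomial queues. Kozma and Saranurak [12] suggested that the *stable* links of the smooth heap, which preserve the left-to-right order, are better suited to instance-specific analysis. Theorem 1.1 shows that the two heaps do differ in this respect. For recent work on pattern avoidance in search trees, see [5].

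We use three known techniques. Encoding an execution by $O(1)$ bits per unit of cost, and decoding a permutation from it, is used for search trees in [1, Appendix F]. Information-theoretic arguments for pairing heaps go back to Fredman [8]. The potential in Appendix B is a weighted form of the one in [9]. Decompositions into blocks at several scales appear in analyses of splaying [4, 17].

**Organization of the paper.** §2 fixes notation. The lower bound is proved in §3 and the finger theorem in §4. §5 lists open questions. The proofs of two simulation lemmas and of the potential argument are in the appendices.

## 2 Preliminaries

**Pairing heaps.** A *heap* is a rooted tree whose nodes are distinct real keys, each smaller than its children. Children are ordered from left to right. We write $v[T_1,\dots,T_d]$ for the heap with root $v$ and subtrees $T_1,\dots,T_d$, and identify a key with a one-node heap.

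The *link* $T\circ T'$ compares the two roots. The larger root, the *loser*, becomes the leftmost child of the smaller root, the *winner*. Inserting $y$ into $T$ produces $y\circ T$.

A *delete-min* removes the root. Its subtrees $T_1,\dots,T_d$ form the *root list*, which is combined in two passes.

- The *first pass* links $T_1$ with $T_2$, $T_3$ with $T_4$, and so on. If $d$ is odd, $T_d$ stays unpaired.
- The *second pass* goes through the resulting trees from right to left. The rightmost tree is the initial *accumulator*. Each further tree is linked with the accumulator, and the result is the new accumulator.

Comparisons and links are in one-to-one correspondence, so we count links. We use the following immediate facts.

- **(F1)** A key keeps its parent until that parent is deleted. Until a key is deleted, its list of children changes only by additions at the left end.
- **(F2)** Each second-pass link joins the accumulator with the winner of a first-pass link. Different second-pass links use different first-pass links.
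- **(F3)** If $d\ge3$, the two passes produce $(T_1\circ T_2)\circ T'$, where $T'$ is the result of the two passes on $T_3,\dots,T_d$.

**Programs.** A *program* is a sequence of insertions and delete-mins that starts and ends with an empty heap, and deletes its keys in increasing order. Its *insertion sequence* lists the keys in the order of insertion. Since keys are real numbers, we may specify a new key by its place in the order of deletion.

**Observation 2.1.** *Let $K$ be a set of keys of a program, at most $q$ of which are in the heap at any time. Then $K$ can be partitioned into $q$ increasing subsequences of the insertion sequence.*

*Proof.* When the last key of a decreasing subsequence is inserted, all earlier keys of that subsequence are still present. Hence $K$ has no decreasing subsequence of length $q+1$. Colour each key of $K$ by the length of the longest decreasing subsequence in $K$ that ends with it. Each colour class is increasing. ∎

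## 3 The pairing heap is slow on pattern-avoiding input

The lower bound follows from two lemmas. The first gives an expensive program, and the second turns a program into an input for sorting.

**Lemma 3.1.** *For every $N\ge2$ there is a program with $O(N^2)$ operations that makes at least $(N-1)(\frac12\log N!-4N)$ links, and whose insertion sequence can be partitioned into 11 layered subsequences.*

**Lemma 3.2 (Proof in Appendix A.1).** *Suppose that a program has $m$ operations, has insertion sequence $Y$, and makes $C$ links. For every $n\ge2m+1$ there is a sequence $X$ of $n$ distinct keys with $\mathrm{cost}(X)\ge C$, whose reverse can be partitioned into $Y$ and two increasing subsequences.*

*Proof of Theorem 1.1.* Apply Lemma 3.1 with $N=\lfloor c\sqrt n\rfloor$, for a constant $c>0$ small enough that $2m+1\le n$. Apply Lemma 3.2 and replace the keys by their ranks. The cost is $\Omega(N^2\log N)=\Omega(n\log n)$. ∎

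*Proof of Corollary 1.2.* A subsequence of a layered sequence is layered. So if some $X_n$ contains $\pi$, then the reverse of $\pi$ can be partitioned into 13 layered subsequences.

A permutation of length $k$ with such a partition is determined by the part of each position, the part of each value, and the division of each part into layers. There are at most $13^k\cdot13^k\cdot2^k=338^k$ choices. Every other pattern of length $k$ is avoided by all the $X_n$. The matching upper bound is in [9]. Finally, $k!>(k/e)^k>338^k$ for $k=1000$. ∎

It remains to prove Lemma 3.1.

**Two heaps in one.** A *two-heap program* starts with two heaps of one key each. It may apply the following operations to either heap.

- *Insert* a key.
- *Delete-min*, if the root has at least one child.
- *Transfer*, if the heap is $w[C_1,\dots,C_d]$ with $d\ge2$. The key $w$ is deleted, $C_1$ is linked with the other heap, and $C_2,\dots,C_d$ are combined by the two passes.

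Each deleted key must be smaller than every other key that is present in either heap or inserted later.

**Lemma 3.3 (Proof in Appendix A.2).** *A two-heap program with $m$ operations, ending with heaps $A$ and $B$, can be simulated by $O(m+1)$ operations on one initially empty heap, ending with $A\circ B$. The simulation inserts the keys of the program in the same order. It also uses temporary keys, at most four of which are present at any time. Keys are deleted in increasing order, and all deleted keys are smaller than the keys of $A\circ B$.*

**Stacks.** Our two-heap program has *control keys* and *item keys*. Every control key is smaller than every item key. An *item* is a heap of item keys, and a *reserve* is a path of control keys.

A *stack* with contents $(I_1,\dots,I_M)$ is a heap $W_1$, where
$$W_j=w_j[W_{j+1},I_j]\qquad(1\le j\le M),$$
the $w_j$ are control keys, the $I_j$ are items, and $W_{M+1}$ is a reserve. A reserve is an empty stack.

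*Reading.* For any chosen $i\in[M]$, we can transfer the items to the other heap in the order
$$I_1,\dots,I_{i-1},I_{i+1},\dots,I_M,I_i .$$
Write the reserve as $W_{M+1}=w_{M+1}[W_{M+2}]$ with $W_{M+2}=w_{M+2}[W_{M+3}]$. In the formulas below, omit $I_j$ when $j>M$.

1. A delete-min produces $w_2[I_1,W_3,I_2]$.
2. For $j=2,\dots,i$ the heap is $w_j[I_{j-1},W_{j+1},I_j]$. A transfer sends $I_{j-1}$ and leaves $w_{j+1}[I_j,W_{j+2},I_{j+1}]$.
3. The heap is now $w_{i+1}[I_i,W_{i+2},I_{i+1}]$. A delete-min produces $w_{i+2}[I_{i+1},I_i,W_{i+3},I_{i+2}]$.
4. For $j=i+2,\dots,M+1$ the heap is $w_j[I_{j-1},I_i,W_{j+1},I_j]$. A transfer sends $I_{j-1}$ and leaves $w_{j+1}[I_j,I_i,W_{j+2},I_{j+1}]$.
5. The heap is now $w_{M+2}[I_i,W_{M+3}]$. A transfer sends $I_i$ and leaves the reserve $W_{M+3}$.

Every link here joins an item with a control key. The item loses, so it is unchanged.

*Writing.* Suppose that a heap is a stack $W$. To put an item on top, insert control keys $z',y,z$ in this order, where $z<z'<y$ and $y$ is smaller than the root of $W$. The heap becomes $z[z'[y,W]]$.

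Next let the heap receive one or two items. Each arrives by a transfer or by the insertion of a single item key, and becomes the leftmost child of $z$. Let $I$ be the received item, or the link of the two received items. Two delete-mins now produce
$$z'[I,y,W]\quad\text{and then}\quad y[W,I].$$
This is the stack $W$ with $I$ added at the front. We call $y$ a *stack key*, and $z,z'$ *helper keys*.

*Passes and rounds.* A *pass* reads the stack in one heap and writes the items, as they arrive, onto the empty stack in the other heap. The new stack holds them in the reverse order of arrival. A *round* is a pass followed by a second pass with $i=M$ that copies the items back unchanged. With $O(M)$ operations we can therefore do any of the following.

- **(a)** In one round, move a chosen item to the end of the contents.
- **(b)** In one round, link each item $I_j$ with a new item key $g_j$. The keys are inserted in the order $g_1,\dots,g_M$, and the order of the contents is preserved.
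- **(c)** In one pass, link $I_1$ with $I_2$, $I_3$ with $I_4$, and so on, if $M$ is even.

A round can also create a stack of single keys $(g_1,\dots,g_M)$: its first pass writes these keys without reading anything.

**Building the heap.** Fix a permutation $\rho$ of $[N]$. The item keys form *levels* $L_1<L_2<\dots<L_{2N}$, where $L_j=\{a_{j,1}<\dots<a_{j,N}\}$. Define the paths
$$P_i=a_{1,i}[a_{3,i}[\cdots[a_{2N-1,i}]]],\qquad Q_i=a_{2,i}[a_{4,i}[\cdots[a_{2N,i}]]].$$
The two-heap program has four stages.

1. In each heap, build a reserve of $12N+3$ keys by insertions in decreasing order. This suffices for the $6N+1$ passes that follow, each of which uses at most two reserve keys.
2. In $N$ rounds, build the stack $(Q_N,\dots,Q_1,P_N,\dots,P_1)$. The first round creates the bottom keys of the paths. Each further round uses (b) to add a new root to every path. All item keys are thereby inserted in decreasing order.
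3. In $2N$ rounds of type (a), rearrange the contents into $(P_1,Q_{\rho(1)},\dots,P_N,Q_{\rho(N)})$.
4. Apply (c), producing the items $P_i\circ Q_{\rho(i)}$.

This takes $O(N^2)$ operations.

We give the control keys values in the order in which the program deletes them. The surviving control keys come next: first the stack keys of the last stack from the top down, then the remainder of each reserve from the top down. Every link between two control keys described above is won by the key that comes first in this order. Hence the links have the stated outcomes, and we have a valid two-heap program. We simulate it on one heap by Lemma 3.3.

**Emptying the heap.** For $i\in[N]$, the $i$-th *bundle* consists of the keys $b_1<\dots<b_{2N}$ of $P_i\circ Q_{\rho(i)}$. Thus $b_j=a_{j,i}$ for odd $j$, and $b_j=a_{j,\rho(i)}$ for even $j$.

We finish the program by repeating the following step until the heap is empty. If the root lies in $L_1\cup\dots\cup L_{2N-2}$ and has an odd number of children, insert a *dummy key* larger than all previous keys. Then perform a delete-min. There are at most $2N^2$ dummy keys, so the whole program has $O(N^2)$ operations.

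**Claim 3.4.** *In every bundle and for every $j\le2N-2$, the last two children of $b_j$ at its deletion are $b_{j+1},b_{j+2}$, in this order.*

*Proof.* We show by induction that, while $b_j$ is the smallest remaining key of its bundle, its last two subtrees are the unchanged paths that start at $b_{j+1}$ and $b_{j+2}$. For $j=1$ this follows from the shape of $P_i\circ Q_{\rho(i)}$ and (F1).

When $b_j$ is deleted it has an even number of children, so the first pass links $b_{j+1}$ with $b_{j+2}$. If $j+1\le 2N-2$, the subtrees of $b_{j+1}$ are then exactly the paths that start at $b_{j+2}$ and $b_{j+3}$. By (F1) they remain its last two subtrees until it is deleted. ∎

**The comparisons reveal $\rho$.** Fix an odd $j\le2N-3$, and consider the $2N$ consecutive steps that delete $L_j\cup L_{j+1}$. For each step, record:

- one bit saying whether a dummy key was inserted;
- the number $d$ of children of the deleted key, in unary, using $d+1$ bits;
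- one bit per link of the delete-min, saying whether the left or the right tree won.

Call the concatenation of these records the *log*. Let $d_j$ be the sum of the values $d$. The log has at most $2d_j+4N$ bits, and the possible logs form a prefix-free set.

**Claim 3.5.** *The log determines $\rho$.*

*Proof.* We replay the steps, using names in place of keys. At the start we name the root. For each named node we keep the list of children that it has gained during the replay. An inserted dummy key receives a new name and is added to the list of the root.

When a node is deleted, the log gives its number of children. By (F1), the children that we do not know are the rightmost ones, and they have not appeared in the replay before. We give them new names. The link bits then allow us to carry out both passes and identify the next root.

The $i$-th deleted node is $a_{j,i}$. By Claim 3.4, its second-to-last child is $a_{j+1,\rho(i)}$. The replay shows in which step this child is deleted, and that step is number $N+\rho(i)$. ∎

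*Proof of Lemma 3.1.* Choose $\rho$ uniformly at random. By Claim 3.5 and Kraft's inequality, the expected length of the log is at least $\log N!$. Thus $\mathbb E[d_j]\ge\frac12\log N!-2N$.

The $2N$ steps make at least $d_j-2N$ links. Summing over the $N-1$ odd values $j\le2N-3$, the expected number of links is at least $(N-1)(\frac12\log N!-4N)$. Fix a $\rho$ that attains this bound.

The insertion sequence splits as follows.

| Keys | Subsequences | Reason |
|---|---|---|
| item keys | 1 decreasing | stage 2 |
| reserve keys | 2 decreasing | stage 1 |
| dummy keys | 1 increasing | definition |
| helper keys | 2 increasing | Observation 2.1 |
| temporary keys | 4 increasing | Lemma 3.3 and Observation 2.1 |
| stack keys | 1 layered | see below |

The stack keys written in one pass are inserted in decreasing order. They are all deleted during the next pass, so they are smaller than the stack keys written in that pass. Hence the stack keys form a layered sequence, and the total is 11. ∎

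## 4 Finger theorem and applications

We prove a bound for an arbitrary initial heap $H$ on $[n]$. For a non-root key $v$, let $\nu(v)$ be its right sibling in $H$, or its parent if it has no right sibling. Put
$$V_\varepsilon(H)=\sum_{v\ne1}|v-\nu(v)|^\varepsilon .$$

**Theorem 4.1.** *For fixed $0<\varepsilon\le1$, emptying $H$ by delete-mins takes $O\big(n\log(2+V_\varepsilon(H)/n)\big)$ links.*

**Blocks.** *Step $t$* is the deletion of key $t$. Let $\mathcal P$ be a partition of $[n]$ into intervals, called *blocks*, of size at most $\ell$. In step $t$, the block containing $t$ is *current*. Its keys are *near*, and the keys of later blocks are *far*.

Let $\beta(\mathcal P)$ be the number of non-root keys $v$ for which $v$ and $\nu(v)$ lie in different blocks, and let
$$\mu(\mathcal P)=\beta(\mathcal P)(1+\log\ell).$$

The first lemma isolates the few keys through which different blocks interact. A key can be marked at any moment of the execution, and then stays marked.

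**Lemma 4.2 (Marking).** *One can mark at most $3\mu(\mathcal P)$ keys so that the following hold.*

1. *Every first-pass link between two far keys joins either two marked keys, or two unmarked keys of the same block.*
2. *The links in which a marked far key beats an unmarked key can be divided into at most $\mu(\mathcal P)$ batches. The losers of one batch lie in one block and become consecutive children of one winner.*

For each partition we fix such a marking. Let $F(\mathcal P)$ be the number of first-pass links between two keys that are both marked and far at the time of the link.

**Lemma 4.3 (Two scales).** *Suppose that every block of $\mathcal P'$ is a union of at most $r$ blocks of $\mathcal P$. Then*
$$F(\mathcal P)\le3F(\mathcal P')+20r\,\mu(\mathcal P).$$

**Lemma 4.4 (Proof in Appendix B).** *Emptying $H$ takes $O\big((n+F(\mathcal P))\log(\ell+1)\big)$ links.*

*Proof of Theorem 4.1.* Let
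$$V=V_\varepsilon(H),\qquad r=\lceil4^{1/\varepsilon}\rceil,\qquad i=\lceil\log(1+V/n)\rceil .$$
Take $J\ge i$ with $r^J\ge n$, and choose $\sigma$ uniformly from $\{0,\dots,r^J-1\}$.

For $j\le J$, let $\mathcal P_j$ group the keys $v$ by the value of $\lfloor(v+\sigma)/r^j\rfloor$, with size bound $r^j$. Let $\mathcal P_{J+1}$ consist of a single block, so that $F(\mathcal P_{J+1})=0$. Since $\mathcal P_J$ has at most two blocks, Lemma 4.3 applies to each pair $\mathcal P_j,\mathcal P_{j+1}$.

Two keys at distance $g$ are separated by $\mathcal P_j$ with probability at most $\min(1,g/r^j)\le g^\varepsilon4^{-j}$. Hence $\mathbb E\,\beta(\mathcal P_j)\le V4^{-j}$. Iterating Lemma 4.3 gives
$$\mathbb E\,F(\mathcal P_i)\le20rV\sum_{h\ge0}3^h\,4^{-(i+h)}\big(1+(i+h)\log r\big)=O\big(V(i+1)4^{-i}\big)=O(n),$$
with constants that depend only on $\varepsilon$.

Fix $\sigma$ with $F(\mathcal P_i)=O(n)$. Lemma 4.4 with $\ell=r^i$ bounds the number of links by $O(n(i+1))$. ∎

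*Proof of Lemma 4.2.* A *group* is a nonempty set of unmarked consecutive siblings from one block. We maintain disjoint groups with the following invariant:

> At the start of each step, every far key whose parent lies in another block is marked or belongs to a group.

Initially the groups are the maximal sets of consecutive siblings that lie in one block and have their parent in another. The last member $v$ of such a group is separated from $\nu(v)$, so there are at most $\beta(\mathcal P)$ groups. When a block becomes current, we discard its groups.

Consider a step. Groups outside the root list remain groups by (F1). Every far key in the root list has a near parent, so it is marked or belongs to a group. We treat each group in the root list as follows.

Before the first pass, mark the members that will be unpaired, or paired with a key outside the group. There are at most two. The other members are paired among themselves, and the losers get a parent in their own block. The winners are consecutive in the second pass; call them the *core*. If the core is nonempty, there are two cases when the second pass reaches it.

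- *An accumulator arrives whose root lies in an earlier block than the core.* It beats all members of the core, which become consecutive children of it. The core replaces the group.
- *Otherwise* there is no accumulator yet, or its root lies in the same or a later block. Then every member of the core that loses a link at this stage loses to a key of its own block. If the root of the accumulator is a member of the core once the whole core has been processed, mark it at that moment. The group disappears.

If the core is empty, the group also disappears. In all cases the invariant is preserved.

Each appearance in a root list removes a group or at least halves it. So there are at most $\mu(\mathcal P)$ appearances in total, and each marks at most three keys. Property 1 follows from the marks made before the first pass.

For property 2, suppose that a marked far key $u$ beats an unmarked key. That key is also far, so by property 1 the link is in the second pass, and the loser is a member of a core. An accumulator with an unmarked far root exists only while the core of that root is being processed, and then it meets only unmarked keys. Therefore $u$ is the root of the accumulator that arrived at this core. The members of the core that $u$ beats become consecutive children of $u$. This gives at most one batch per appearance of a group. ∎

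*Proof of Lemma 4.3.* Call the blocks of $\mathcal P'$ *superblocks*. The words *far*, *marked* and *block* refer to $\mathcal P$ unless stated otherwise. Write $\mu=\mu(\mathcal P)$ and $F'=F(\mathcal P')$.

Let $Z$ be the number of links, in either pass, in which a marked key loses to a far key of its own superblock. After losing such a link to $u$, a key stays a child of $u$ until the block of $u$ is current. Its next such loss is therefore to a key of a later block. So each marked key loses at most $r$ such links, and
$$Z\le3r\mu .$$

The links counted by $F(\mathcal P)$ are of three types.

- **Type A.** Both keys lie in the same superblock. There are at most $Z$ such links.
- **Type B.** The keys lie in different superblocks, neither of which is current. Both are far for $\mathcal P'$. By Lemma 4.2(1), both are marked for $\mathcal P'$. So there are at most $F'$ such links.
- **Type C.** The winner lies in the current superblock and the loser in a later one.

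To count type C, let $\Lambda(u)$ be the list of children that a key $u$ gains while it is marked and far. By (F1), these are consecutive entries of the root list when $u$ is deleted. A link of type C with winner $u$ contributes an entry $f$ of $\Lambda(u)$, where $f$ is marked and lies in a later superblock than $u$.

At most $6\mu$ such entries, over all $u$, are the first or last entry of their list. Every other such entry $f$ is paired with a neighbour $g\in\Lambda(u)$ in the first pass of step $u$. Since $g>u$, there are two possibilities.

- *The key $g$ lies in a later superblock than $u$.* Then $f$ and $g$ are far in step $u$, and $f$ is marked. By Lemma 4.2(1), their link is counted by $F(\mathcal P)$, and it has type A or B. Each such link accounts for at most two entries. This gives at most $2(Z+F')$ entries $f$.
- *The key $g$ lies in the superblock of $u$.* If $g$ was marked when it lost to $u$, that link is counted by $Z$. Otherwise the link belongs to a batch. Then $g$ is at one end of the batch, because its neighbour $f$ lies in another block. Each entry $g$ is paired with only one $f$. This gives at most $Z+2\mu$ entries $f$.

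Adding up,
$$F(\mathcal P)\le Z+F'+6\mu+2(Z+F')+Z+2\mu\le3F'+(12r+8)\mu\le 3F'+20r\mu .\qquad∎$$

**Application 1: sorting (Theorem 1.3).** Let $H$ be the heap obtained by inserting $x_1,\dots,x_n$, which takes $n-1$ links. Let $m_1>m_2>\cdots$ be its successive roots.

For $h\ge2$ we have $\nu(m_{h-1})=m_h$. These keys contribute at most $\sum_h(m_{h-1}-m_h)\le n$ to $V_\varepsilon(H)$.

A key $x_i$ that is never the root has $\nu(x_i)=x_{i-1}$, unless $x_{i-1}=m_h$ with $h\ge2$. In that case $\nu(x_i)=m_{h-1}$, and
$$|x_i-m_{h-1}|^\varepsilon\le|x_i-x_{i-1}|^\varepsilon+(m_{h-1}-m_h).$$
Hence $V_\varepsilon(H)\le D_\varepsilon(X)+2n$, and Theorem 4.1 gives Theorem 1.3.

**Application 2: inversions, runs and oscillation (Corollary 1.4).** We take $\varepsilon=1$.

- The key $x_i$ takes part in at least $|x_i-i|$ inversions, so $\sum_i|x_i-i|\le2I$. The triangle inequality gives $D_1(X)\le n+4I$.
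- Each run contributes at most $n$ to $D_1(X)$, and so does each jump between runs. Hence $D_1(X)\le2Rn$.
- By definition, $D_1(X)=S+n-1$.

Substituting these bounds in Theorem 1.3 proves the corollary.

## 5 Discussion and open questions

Corollary 1.2 covers almost all long patterns, but says nothing about short ones. Which patterns $\pi$ make the pairing heap fast on all $\pi$-avoiding inputs? We do not know the answer for separable permutations, which were studied experimentally in [10]. We also do not know it for unions of a constant number of monotone sequences. Twelve of our thirteen subsequences are monotone, so the stack keys are the only obstacle to a lower bound for that class.

The constant in Theorem 1.3 grows as $\varepsilon$ tends to zero, and we do not obtain the full dynamic finger bound. Is $\mathrm{cost}(X)=O\big(n+\sum_i\log|x_{i+1}-x_i|\big)$?

Finally, our simulation uses the exact order of links in the two passes. The multipass pairing heap and the slim heap [18] also place the loser of every link at the left end of a child list. Do they too need $\Omega(n\log n)$ comparisons on some pattern-avoiding class?

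## A The simulation lemmas

### A.1 Proof of Lemma 3.2

Let $T_j$ be the heap of the program just before operation $j$. Choose new keys $c_1<\dots<c_{m+1}$ such that $c_j$ is larger than the keys deleted before operation $j$, and smaller than all other keys of the program.

If operation $j$ is an insertion, let $y_j$ be the inserted key. If it deletes $t$, let $y_j$ be a new key with $t<y_j<c_{j+1}$. Put
$$X=(c_{m+1},\,c_m,\,y_m,\,c_{m-1},\,y_{m-1},\,\dots,\,c_1,\,y_1).$$
The reverse of $X$ consists of $Y$, the increasing sequence of the $c_j$, and the increasing sequence of the new keys $y_j$.

Each $c_j$ is smaller than all keys that precede it in $X$, and $y_j>c_j$. Inserting $X$ therefore produces the heap $K_1$, where
$$K_j=c_j[y_j,K_{j+1}],\qquad K_{m+1}=c_{m+1}.$$

We claim that the delete-mins pass through the heaps
$$K_j\circ T_j=c_j[T_j,y_j,K_{j+1}],$$
and make all the links of the program on the way. An empty $T_j$ is omitted from the formulas.

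*Operation $j$ is an insertion.* Deleting $c_j$ links $T_j$ with $y_j$, if $T_j$ is nonempty, and this gives $T_{j+1}$. The result is then linked with $K_{j+1}$.

*Operation $j$ deletes the root of $T_j=t[C_1,\dots,C_d]$.* Since $t<y_j<c_{j+1}$, deleting $c_j$ gives
$$t[K_{j+1},y_j,C_1,\dots,C_d].$$
By (F3), deleting $t$ combines $C_1,\dots,C_d$ exactly as the program does, and gives $y_j[T_{j+1},K_{j+1}]$. Deleting $y_j$ gives $K_{j+1}\circ T_{j+1}$.

This proves the claim, and the lemma for $n=2m+1$. For larger $n$, append to $X$ a decreasing sequence of keys smaller than $c_1$. They form a path above $K_1$ and are deleted first, leaving $K_1$ unchanged. In the reverse of $X$ they extend the increasing sequence of the $c_j$. ∎

### A.2 Proof of Lemma 3.3

We represent the two heaps as $c[A,B]$, where $c$ is a temporary key. The initial state is obtained by inserting $c$ and then the two initial keys.

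Below, $+y$ denotes an insertion and $-$ a delete-min. The keys $c,e,f,g,z$ are temporary. They receive values according to their place in the order of deletion, which is possible because the program deletes its own keys in increasing order. In each sequence, the keys listed in the stated order are smaller than all other keys present.

*Exchanging the heaps.* With $c<e$,
$$c[A,B]\xrightarrow{+e}c[e,A,B]\xrightarrow{-}e[B,A].$$
It therefore suffices to simulate operations on $B$.

*Inserting $y$ into $B$.* With $z<c<e<f$,
$$c[A,B]\xrightarrow{+z,\,+f,\,+e}z\big[e,f,c[A,B]\big]\xrightarrow{-}c\big[e[f],A,B\big]\xrightarrow{-}e[B,A,f],$$
$$e[B,A,f]\xrightarrow{+y}e[y,B,A,f]\xrightarrow{-}f[y\circ B,\,A].$$

*Delete-min in $B=w[C_1,\dots,C_d]$.* Let $B'$ be the result of the two passes on $C_1,\dots,C_d$. With $c<w<e$, fact (F3) gives
$$c[A,B]\xrightarrow{-}w[A,C_1,\dots,C_d]\xrightarrow{+e}w[e,A,C_1,\dots,C_d]\xrightarrow{-}e[B',A].$$

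*Transfer from $B=w[C_1,\dots,C_d]$.* Let $B''$ be the result of the two passes on $C_2,\dots,C_d$. First use the sequences above to insert into $A$ a temporary key $g$ that is just larger than $w$. This yields a state $c[g[A],B]$. With $c<w<g<e$,
$$c\big[g[A],B\big]\xrightarrow{-}w\big[g[A],C_1,\dots,C_d\big]\xrightarrow{-}g[B'',C_1,A],$$
$$g[B'',C_1,A]\xrightarrow{+e}g[e,B'',C_1,A]\xrightarrow{-}e[C_1\circ A,\,B''].$$

Each operation is simulated by $O(1)$ operations, and at most four temporary keys are present at any time. After the last operation, deleting the temporary root leaves $A\circ B$. ∎

### A.3 Starting from a list of singletons

Some authors present the input as a root list of single keys, instead of inserting the keys one by one. Both of our main theorems hold in that convention too.

For the upper bound, put the list under a new minimum key and apply Theorem 4.1. This heap has $V_\varepsilon\le D_\varepsilon(X)+n$.

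For the lower bound, take keys $c_1<\dots<c_{n+1}$ below all keys of $X$, where $n\ge3$, and use the list $(c_1,x_1,\dots,c_n,x_n,c_{n+1})$. The two passes produce $K_1$, where $K_j=c_j[K_{j+1},x_j]$ and $K_{n+1}=c_{n+1}$. Deleting $c_1$ and $c_2$ gives $c_3[x_2,x_1,K_4,x_3]$.

Let $H_j$ be the heap obtained by inserting $x_1,\dots,x_j$. The next delete-mins pass through
$$c_j[H_{j-2},x_{j-1},K_{j+1},x_j]\quad(4\le j\le n),$$
then through $c_{n+1}[H_{n-1},x_n]$, and finally reach $H_n$. Theorem 1.1 thus holds in this convention with 14 subsequences in place of 13.

## B Proof of Lemma 4.4

By (F2), it suffices to count first-pass links. Call a link *far* if both of its keys are far, and *near* otherwise. The winner of a near link is near.

**Far links.** By Lemma 4.2(1), a far first-pass link is either counted by $F(\mathcal P)$, or gives its loser a parent in the loser's own block. In the latter case, the loser does not enter a root list again while it is far. So there are at most $n+F(\mathcal P)$ far first-pass links.

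If a second-pass link is far, then so is the first-pass link associated with it by (F2). Hence there are at most $2(n+F(\mathcal P))$ far links in total.

For a block $B$, let $m_B$ be the number of keys outside $B$ whose parent is in $B$ at the moment when $B$ becomes current. After the last key of $B$ is deleted, at most one of these keys has no parent. Each of the others has lost a far link while $B$ was current. Therefore
$$\sum_B m_B\le n+2\big(n+F(\mathcal P)\big).\tag{1}$$

**Near links.** Fix a block $B$, and consider the steps in which it is current. For a key $v$ in the heap, let $s(v)$ be one plus the number of keys of $B$ in the subtrees of $v$ and of its right siblings. During a delete-min, the roots of the current trees count as siblings, in their left-to-right order. Let
$$\Phi=\sum_v\log s(v)\ge0 .$$
We have $s(v)\le\ell+1$, and $s(v)>1$ only if $v$ or its parent is in $B$. So initially $\Phi\le(|B|+m_B)\log(\ell+1)$. Removing the root does not increase $\Phi$.

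Consider a link of two adjacent trees. Let the left tree contain $a$ keys of $B$ and the right tree $b$. Let $c$ be one plus the number of keys of $B$ in the trees further to the right.

Before the link, the two roots have $s$-values $a+b+c$ and $b+c$. Afterwards the winner has value $a+b+c$. The loser has value $a+b$ if the link is near. If the link is far, then $a=b=0$ and the loser has value $1$. No other value changes.

For a near link, $(a+b)c\le(a+b+c)^2/4$ gives
$$\Delta\Phi\le\log(a+b)-\log c\le2\log(a+b+c)-2\log c-2 .$$
For a far link, $\Delta\Phi\le0=2\log(a+b+c)-2\log c$.

In the first pass, the value $c$ of one pair equals the value $a+b+c$ of the next pair, so these bounds telescope. If the pass makes $k$ near links, it changes $\Phi$ by at most $2\log(\ell+1)-2k$.

In the second pass $c=1$, and every link has $\Delta\Phi\le\log(a+b+1)-\log(b+1)$. The value $b$ of the next link is $a+b$, so the sum is at most $\log(\ell+1)$.

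There are $|B|$ steps in which $B$ is current, and $\Phi$ stays nonnegative. The number of near first-pass links in these steps is therefore at most
$$\tfrac12\big(4|B|+m_B\big)\log(\ell+1).$$
Summing over all blocks, using (1), and adding the far first-pass links gives $O\big((n+F(\mathcal P))\log(\ell+1)\big)$. ∎
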